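\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Self-trapping and universal Josephson dynamics of two tunnel-coupled one-dimensional quasicondensates at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the real-time dynamics of an infinite bosonic Josephson junction in the classical sine-Gordon description. Gri\v{s}ins and Mazets predicted that thermal noise lowers the Josephson frequency to $\omega_{\rm J}=\omega_{\rm J0}\langle\cos\theta\rangle^{1/2}$ and found numerically that the oscillations disappear at weak tunnel coupling. We determine the weak-coupling dynamics nonperturbatively. An initial number imbalance of any size is self-trapped: to leading order, it never loses more than the fraction $8\langle\cos\theta\rangle$ of its value. The remaining motion converges to a universal non-Gaussian random field, whose only time scale is $1/\omega_{\rm J}$. The golden rule fails on this scale, and the noise of the tunnel current retains an excess at frequencies of order $\omega_{\rm J}$, however weak the coupling. For strong coupling we prove that the spectral line is located at $\omega_{\rm J}$ and that its width is negligible compared to its thermal shift.
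\end{abstract}

\maketitle

\section{Introduction}

Two parallel one-dimensional (1D) Bose gases that exchange atoms by tunneling form an extended Josephson junction, whose fluctuations and dynamics can be measured in detail \cite{Betz,Schweigler,Pigneur}. Unlike a point-like junction \cite{Smerzi}, it has a continuum of thermally excited modes that interact with the Josephson mode \cite{WB,Bouchoule,HP}.

We first recall the relevant scales. Let $m$ be the atomic mass, $g>0$ the interaction constant, $n_{\rm 1D}$ the density in each waveguide, and $2J$ the tunnel splitting. At wavelengths above the healing length $\xi=\hbar/(mc)$, where $c=\sqrt{gn_{\rm 1D}/m}$, the relative phase $\theta$ and the half-difference $\delta\rho$ of the densities are governed by the sine-Gordon Hamiltonian \cite{GPD}
\begin{align}
H=\int dz\Big[&\frac{\hbar^2n_{\rm 1D}}{4m}(\partial_z\theta)^2+g\,\delta\rho^2\nonumber\\
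&+2\hbar Jn_{\rm 1D}(1-\cos\theta)\Big].\label{H}
\end{align}
Its classical thermal state is characterized by the coherence length $\lambda_T=2\hbar^2n_{\rm 1D}/(mk_{\rm B}T)$ and the phase-locking length $l_J=\sqrt{\hbar/(4mJ)}$. The associated frequencies are $\omega_T=2c/\lambda_T$ and the bare Josephson frequency $\omega_{\rm J0}=c/l_J$.

Gri\v{s}ins and Mazets \cite{GM} calculated the coherence $\langle\cos\theta\rangle$ for arbitrary $\lambda_T/l_J$. By averaging the restoring force they obtained the reduced Josephson frequency
\begin{equation}
\omega_{\rm J}^2=\omega_{\rm J0}^2\langle\cos\theta\rangle ,\label{wJ}
\end{equation}
and they estimated a linewidth proportional to $T$. For $\omega_{\rm J}\ll\omega_T$ their Gross-Pitaevskii simulations showed irregular motion, for which no theory was given.

Since then the static problem has been treated in great detail \cite{Schweigler,Beck}. Progress on the dynamics has come largely from generalized hydrodynamics of the classical \cite{KB,DelVecchio} and quantum \cite{Nagy,Moller} sine-Gordon model. The number imbalance is the total current of the topological charge, and hydrodynamics predicts that it has a nonzero Drude weight, which approaches the free-boson value at high temperature \cite{Nagy}. The Drude weight and its diffusive correction \cite{Moller} describe linear response at zero frequency. Perturbation theory in the cosine term describes high frequencies \cite{CET} and yields a finite relaxation rate. The coexistence of such a rate with a Drude weight is known from spin chains \cite{Sirker}. To our knowledge, the dynamics between these two regimes has not been obtained, and no bound uniform in time is available for a finite initial imbalance. We supply both for the classical model (\ref{H}), without any hydrodynamic or kinetic assumption.

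Section \ref{sec2} specifies the model and recalls the perturbative picture. Section \ref{sec3} contains the main results, which concern weak coupling: the self-trapping bound (Sec.~\ref{sec3a}), the scaling limit (Sec.~\ref{sec3b}), and the equilibrium spectrum (Sec.~\ref{sec3c}). Section \ref{sec4} treats strong coupling, and Sec.~\ref{sec5} concludes. The longer derivations are given in four Appendices.

\section{Thermal state and perturbative approximation}
\label{sec2}

We measure lengths in units of $l_J$, writing $x=z/l_J$, and times in units of $1/\omega_{\rm J0}$. The equation of motion is
\begin{equation}
\theta_{tt}-\theta_{xx}+\sin\theta=0,\label{SG}
\end{equation}
and $\Pi=\theta_t=-2g\,\delta\rho/(\hbar\omega_{\rm J0})$. The Gibbs weight is $\exp[-\beta\int dx(\frac12\Pi^2+\frac12\theta_x^2+1-\cos\theta)]$, where
\begin{equation}
\beta=\lambda_T/(4l_J)
\end{equation}
is the only parameter. We start from a ring of length $L$, with $\theta$ periodic modulo $2\pi$, and let $L\to\infty$ at fixed $t$ and $\beta$. The Gibbs state is invariant under Eq.~(\ref{SG}) \cite{MV}. The solution at $(x,t)$ depends only on the initial values of $\theta$ and $\int\Pi\,dx$ in $[x-t,x+t]$, and it does so continuously in the uniform norm. Identities derived for smooth fields therefore extend to thermal ones.

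In the infinite system $\Pi$ is a white noise of intensity $1/\beta$, independent of $\theta$. The transfer operator \cite{SSF,GM} represents $\theta(x)$ as a stationary diffusion on the circle \cite{Beck},
\begin{equation}
d\theta=b(\theta)\,dx+\beta^{-1/2}dB,\qquad b=\frac{\Psi_0'}{\beta\Psi_0}.\label{diff}
\end{equation}
Here $B$ is a standard Brownian motion and $\Psi_0>0$ is the normalized periodic ground state of $-(2\beta)^{-1}\partial_\theta^2+\beta(1-\cos\theta)$. For $\beta\to0$ one has \cite{GM}
\begin{equation}
\langle\cos\theta\rangle\simeq2\beta^2,\qquad \omega_{\rm J}\simeq\sqrt2\,\beta,\label{small}
\end{equation}
whereas $\omega_T=1/(2\beta)$.

To excite the junction we add a constant $p$ to the thermal field $\Pi$ at $t=0$. By symmetry we may take $p>0$. Averages after this quench are denoted by $\langle\dots\rangle_p$, and averages without a subscript refer to equilibrium. The mean relative imbalance $\eta=\langle N_1-N_2\rangle_p/(N_1+N_2)$ is proportional to $\langle\Pi\rangle_p$. A convenient measure of the quench is
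\begin{equation}
a=2\beta p=|\eta(0)|\frac{\lambda_T}{\xi},\qquad w=\frac1{1-ia}.
\end{equation}
Since $\lambda_T\gg\xi$, a small $\eta(0)$ may already give $a\gtrsim1$. The fraction of the imbalance lost by time $t$ is
\begin{equation}
\Delta(t)=1-\frac{\eta(t)}{\eta(0)}=\frac1p\int_0^tdt'\,\langle\sin\theta(0,t')\rangle_p .\label{Delta}
\end{equation}

Let $I=\int_0^L\Pi\,dx$. The equilibrium autocorrelation and its spectrum are
\begin{equation}
C(t)=\lim_{L\to\infty}\frac{\langle I(t)I(0)\rangle}{\langle I^2\rangle}=\int d\omega\,S(\omega)\cos\omega t .
\end{equation}
All spectra are understood as even positive measures on the real line. The quench multiplies the Gibbs weight by a factor proportional to $e^{\beta pI}$, so that $\Delta(t)\to1-C(t)$ as $p\to0$.

Replacing $\sin\theta$ by $\langle\cos\theta\rangle\theta$ gives $\Delta=1-\cos\omega_{\rm J}t$. At weak coupling one may instead expand around free waves. For $t\gg1/\omega_T$, formal second-order perturbation theory gives $\langle\sin\theta\rangle_p\approx\frac12\int_0^\infty dt'\,t'e^{-\omega_Tt'}\sin pt'$, which is the golden-rule result
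\begin{equation}
\Delta(t)\approx\frac{\gamma_0t}{(1+a^2)^2},\qquad\gamma_0=8\beta^3\simeq\frac{2\omega_{\rm J}^2}{\omega_T}.\label{GR}
\end{equation}
It suggests an overdamped junction whose imbalance decays in a time $1/\gamma_0$. We shall see that neither picture is correct for $\beta\ll1$.

\section{Weak tunnel coupling beyond the perturbative approximation}
\label{sec3}

\subsection{Self-trapping after a quench}
\label{sec3a}

Our first result is that, for $\beta\le1/8$, every $a$, and all $t\geq0$,
\begin{equation}
0\le\Delta(t)\le\frac{8\langle\cos\theta\rangle}{1+a^2}\,[1+O(\beta)].\label{R1}
\end{equation}
The constant in $O(\beta)$ depends on neither $a$ nor $t$. In physical units $8\langle\cos\theta\rangle\simeq(\lambda_T/l_J)^2$.

The derivation (Appendix \ref{appA}) has two ingredients. The B\"acklund transformation provides a functional $X$, whose fluctuations are small for $\beta\ll1$, such that $I+X$ is conserved up to a boundary term. A fluctuation identity then shows that the energy released by a decrease of $I$ is insufficient to produce a matching increase of $X$, once the decrease exceeds the bound (\ref{R1}). The argument is a nonlinear counterpart of Mazur's inequality \cite{Mazur}.

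A point-like junction is self-trapped only above a critical imbalance \cite{Smerzi}. According to Eq.~(\ref{R1}), a weakly coupled thermal junction has no such threshold.

\subsection{Universal scaling limit}
\label{sec3b}

We now resolve the motion within the window (\ref{R1}). Define the chiral components of the initial data and the deviation from free propagation,
\begin{align}
\varphi_\pm(x)&=\frac12\Big[\int_0^xdx'\,\Pi(x',0)\pm\theta(x,0)\Big],\\
\vartheta(x,t)&=\theta(x,t)-\varphi_+(x+t)+\varphi_-(x-t).
\end{align}
The mean of this phase lag is
\begin{equation}
\langle\vartheta(0,t)\rangle_p=-p\int_0^tdt'\,\Delta(t').\label{lag}
\end{equation}

The limit of $\vartheta$ is constructed as follows. Let $W_\pm(y)$ be independent complex Brownian motions with $|dW_\pm|^2=dy$. Let $\sigma_{1,2,3}$ be the Pauli matrices, $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, and $D(\phi)=e^{-i\phi\sigma_3/2}$. For complex $\lambda\neq0$ consider the linear It\^o equation
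\begin{align}
{\cal G}^{-1}d{\cal G}={}&i\sqrt2|w|\,\lambda\,(\sigma_+d\bar W_++\sigma_-dW_+)\nonumber\\
&-i\sqrt2|w|\,\lambda^{-1}(\sigma_+d\bar W_-+\sigma_-dW_-)\nonumber\\
&-(\lambda^2+\lambda^{-2})\,{\rm diag}(w,\bar w)\,dy ,\label{SDE}
\end{align}
where the bar denotes complex conjugation. Factorize its propagator as
\begin{equation}
{\cal G}\Big(\frac{\zeta-\tau}{\sqrt{32}}\Big)^{-1}{\cal G}\Big(\frac{\zeta+\tau}{\sqrt{32}}\Big)=M_+(\lambda)\,D(\Theta_a)\,M_-(\lambda).\label{fact}
\end{equation}
Here $M_+$ and $M_-$ are analytic and invertible inside and outside the unit circle, respectively, and $M_+(0)=M_-(\infty)=1$. This factorization always exists. It defines a real continuous random field $\Theta_a(\zeta,\tau)$ with $\Theta_a(\zeta,0)=0$.

Our main result, derived in Appendix \ref{appB}, is that at fixed $a$
\begin{equation}
\vartheta(\zeta/\omega_{\rm J},\tau/\omega_{\rm J})\longrightarrow\Theta_a(\zeta,\tau),\qquad\beta\to0.\label{R2}
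\end{equation}
The convergence holds in law, uniformly on bounded sets of $(\zeta,\tau)$, and all moments converge. The value of $\tau$ need not be small, so Eq.~(\ref{R2}) accounts for all orders in the tunnel coupling. The limit contains no parameter other than $a$.

For $a>0$, Eqs.~(\ref{small}), (\ref{lag}) and (\ref{R2}) give
\begin{equation}
\lim_{\beta\to0}\int_0^\tau d\tau'\,\frac{\Delta(\tau'/\omega_{\rm J})}{\langle\cos\theta\rangle}=-\frac{\sqrt2}{a}\,\langle\Theta_a(0,\tau)\rangle .\label{R2a}
\end{equation}
Every moment of $\Theta_a$ has an asymptotic series in $\tau$ whose coefficients follow from a finite algebraic calculation (Appendix \ref{appC}). In particular,
\begin{align}
\langle\Theta_a\rangle&=-\frac{a\tau^2}{(1+a^2)^2}+\frac{a(1-a^2)\tau^4}{12(1+a^2)^4}+O(\tau^6),\label{mean}\\
\langle\Theta_0^2\rangle&=2\tau^2-\frac{\tau^4}6+O(\tau^6).\label{var}
\end{align}
The same calculation gives $\langle\Theta_0^4\rangle/\langle\Theta_0^2\rangle^2\to5$ as $\tau\to0$, so the field is not Gaussian.

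The first term of Eq.~(\ref{mean}) reproduces Eq.~(\ref{GR}). It also shows that $\Delta$ does reach values of order $\langle\cos\theta\rangle$, so the dependence of the bound (\ref{R1}) on $\beta$ is optimal. The second term shows that the golden rule fails at $t\sim1/\omega_{\rm J}$, which is shorter than $1/\gamma_0$ by a factor of order $\beta^2$. The transfer of atoms initially slows down for $a<1$ and speeds up for $a>1$.

\subsection{Equilibrium spectrum}
\label{sec3c}

Linear response requires $p\to0$ before $\beta\to0$. To avoid an exchange of limits we use the following identity, valid at every $\beta$ (Appendix \ref{appD}):
\begin{equation}
\int_0^tdt'\,[1-C(t')]=\beta\Big[\langle\vartheta^2(0,t)\rangle+K(t)-\frac{K(2t)}4\Big].\label{id}
\end{equation}
Here $K(x)=\langle[\int_0^xb(\theta)dx']^2\rangle$ is a static quantity that vanishes in the scaling limit. It follows that, uniformly on bounded intervals of $\tau\ge0$,
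\begin{equation}
\frac{1-C(\tau/\omega_{\rm J})}{\langle\cos\theta\rangle}\longrightarrow F(\tau)=\frac1{\sqrt2}\frac{d}{d\tau}\langle\Theta_0^2(0,\tau)\rangle,\label{R3}
\end{equation}
where the universal function $F$ obeys
\begin{equation}
0\le F\le8,\qquad F(\tau)=2\sqrt2\Big(\tau-\frac{\tau^3}6\Big)+O(\tau^5).\label{F}
\end{equation}

The tunnel current has the spectrum $\omega^2S(\omega)$. The golden rule predicts the constant value $\gamma_0/\pi$ for $\gamma_0\ll\omega\ll\omega_T$, a range that contains $\omega_{\rm J}$. We show that the true spectrum is not flat there.

Averaging Eq.~(\ref{R1}) over time at $p\to0$ bounds the weight of $S$ at $\omega\ne0$ by $8\langle\cos\theta\rangle[1+O(\beta)]$. By Eq.~(\ref{R3}) and L\'evy's continuity theorem, $\pi\omega^2S(\omega)/\gamma_0$ converges, as a measure in $\nu=\omega/\omega_{\rm J}$, to a limit ${\cal N}(\nu)$ that satisfies
\begin{equation}
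F(\tau)=\frac{2\sqrt2}\pi\int d\nu\,{\cal N}(\nu)\frac{1-\cos\nu\tau}{\nu^2}
\end{equation}
and $\int d\nu\,{\cal N}/\nu^2\le2\sqrt2\,\pi$. The current noise is therefore suppressed at small $\nu$. The Laplace transform of Eq.~(\ref{F}) gives, for $r\to\infty$,
\begin{equation}
\frac1\pi\int d\nu\,\frac{r^2}{r^2+\nu^2}\,[1-{\cal N}(\nu)]=\frac1r+O(r^{-3}).\label{sum}
\end{equation}
Suppose that ${\cal N}\le1$ everywhere. The left-hand side would then be nonnegative and nondecreasing in $r$. Since it tends to zero, we would have ${\cal N}\equiv1$, in conflict with the suppression at small $\nu$. Hence ${\cal N}$ exceeds $1$ on average over some finite interval of $\nu$.

To summarize this Section, the oscillations of the imbalance are lost at weak coupling because almost all of the spectral weight moves to $\omega=0$. The frequency $\omega_{\rm J}$ still controls the remainder. The current noise removed at low frequencies reappears in full, in the sense of Eq.~(\ref{sum}), as an excess at frequencies of order $\omega_{\rm J}$.

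\section{Josephson oscillations at strong tunnel coupling}
\label{sec4}

For $\beta\gg1$, Eq.~(\ref{wJ}) predicts the shift $1-\omega_{\rm J}\simeq1/(8\beta)$. The half-width estimated in Ref.~\cite{GM} is $1/(16\beta)$ in our units, which is of the same order. We show that the line of the model (\ref{H}) is much narrower: for every $\varepsilon>0$,
\begin{equation}
\lim_{\beta\to\infty}\int_{|\omega^2-\omega_{\rm J}^2|>\varepsilon/\beta}d\omega\,S(\omega)=0.\label{R4}
\end{equation}
Consequently $C(t)-\cos\omega_{\rm J}t\to0$ uniformly up to any fixed multiple of the time $\beta$.

Let $\psi=\partial\theta/\partial p$ at $p=0$, and $\delta=\cos\theta-\langle\cos\theta\rangle$. Then
\begin{equation}
(\partial_t^2-\partial_x^2+\omega_{\rm J}^2)\psi=-\delta\,\psi,\label{lin}
\end{equation}
with $\psi=0$ and $\psi_t=1$ initially. We have $|\psi|\le\sinh t$ and $\langle\psi\rangle=\int_0^tC\,dt'$. Iteration at small $t$ gives $C=1-\langle\cos\theta\rangle t^2/2+\langle\cos^2\theta\rangle t^4/24+o(t^4)$. Thus $\omega_{\rm J}^2$ is exactly the second moment of $S$, and the measure
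\begin{equation}
d\mu_\beta=\beta^2(\omega^2-\omega_{\rm J}^2)^2S(\omega)\,d\omega
\end{equation}
has total mass $\beta^2\langle\delta^2\rangle$.

For $\beta\to\infty$ the harmonic asymptotics of $\Psi_0$ gives $\langle|\delta|^n\rangle=O(\beta^{-n})$, so this mass is bounded. It also implies, by continuous dependence on the initial data, that $\sqrt\beta\,\theta$ converges on bounded space-time regions to the Gaussian Klein-Gordon field with covariance
\begin{equation}
k(x,t)=\int\frac{dq}{2\pi}\,\frac{\cos qx\,\cos(t\sqrt{1+q^2})}{1+q^2}.
\end{equation}
Hence $\beta^2\langle\delta(x,t)\delta(0,0)\rangle\to k^2/2$.

We iterate Eq.~(\ref{lin}) with the retarded kernel $\frac12J_0(\omega_{\rm J}\sqrt{t^2-x^2})$, where $J_0$ is the Bessel function, and average. The first-order term vanishes because $\langle\delta\rangle=0$. The third-order remainder is $O(\beta^{-3})$ at fixed $t$. Therefore, in the sense of distributions for $t>0$,
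\begin{gather}
\beta^2(\partial_t^2+\omega_{\rm J}^2)^2\langle\psi\rangle\to\Sigma(t),\\
\Sigma(t)=\frac14\int_{-t}^tdx\,J_0(\sqrt{t^2-x^2})\,k^2(x,t).\nonumber
\end{gather}
Every vague limit point $\mu$ of $\mu_\beta$ thus obeys $\int d\mu\,\sin(\omega t)/\omega=\Sigma(t)$.

Both $|k|$ and $\int k^2dx$ are bounded, and $|J_0|$ exceeds a given positive number only on a set of $x$ of length $O(1/t)$. Hence $\Sigma(t)\to0$ as $t\to\infty$. In the relation
\begin{align}
&r\int_0^\infty dt\,e^{-rt}\,\Sigma(t)\sin t\nonumber\\
&\qquad=\int\frac{2r^2\,d\mu}{[r^2+(\omega-1)^2][r^2+(\omega+1)^2]}
\end{align}
the left-hand side therefore vanishes as $r\to0$. This shows that $\mu$ has no atoms at $\omega=\pm1$. For any $h>0$, the integral in Eq.~(\ref{R4}) is at most $\varepsilon^{-2}\mu_\beta(\{||\omega|-1|\le h\})+O(\beta^{-2}h^{-2})$. Letting $\beta\to\infty$ and then $h\to0$ proves Eq.~(\ref{R4}).

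\section{Conclusion}
\label{sec5}

We have shown that the frequency $\omega_{\rm J}$ of Ref.~\cite{GM} governs the classical sine-Gordon junction in both limits of the tunnel coupling. For $l_J\ll\lambda_T$ it is the position of a line whose width is of smaller order than its thermal shift. For $l_J\gg\lambda_T$ the imbalance is self-trapped at any amplitude, to a relative accuracy $(\lambda_T/l_J)^2$. Its residual evolution is a universal function of $\omega_{\rm J}t$, determined by the linear equation (\ref{SDE}) and the factorization (\ref{fact}).

We have not obtained $F$ in closed form, nor the position of the excess in ${\cal N}$, nor the leading term of the linewidth at strong coupling. The results refer to the classical, homogeneous, infinite system. Observing the scaling regime requires a junction long compared to $c/\omega_{\rm J}\simeq2\sqrt2\,l_J^2/\lambda_T$. Phonon dispersion, coupling to the symmetric mode and longitudinal confinement break integrability, and are expected to limit the lifetime of the self-trapped state in experiments and in Gross-Pitaevskii simulations.

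\appendix

\section{Derivation of Eq.~(\ref{R1})}
\label{appA}

\emph{Conservation law.} We use the B\"acklund system, a classical source of conservation laws \cite{WSK}:
\begin{align}
\chi_x&=\theta_t+R,\qquad R=2\sin\frac\chi2\cos\frac\theta2,\label{Bx}\\
\chi_t&=\theta_x+2\cos\frac\chi2\sin\frac\theta2 .
\end{align}
Its compatibility condition is Eq.~(\ref{SG}). For a given $\theta$, a solution on the whole plane is fixed by its value at one point, and $\chi+4\pi$ is a solution whenever $\chi$ is. The difference of two solutions thus cannot cross a multiple of $4\pi$, and it varies by less than $4\pi$ over the plane.

At each time define $X=\int_0^LR\,dx$, using the solution of Eq.~(\ref{Bx}) with $\chi=\theta$ at $x=0$. For this solution $\chi(L)-\chi(0)=I+X$. For one fixed solution on the plane, $\chi(L,t)-\chi(0,t)$ differs from this value by less than $4\pi$. If $\theta$ has winding number $j$, then $\chi(x+L,t)-2\pi j$ is again a solution, so $\chi(L,t)-\chi(0,t)$ varies in time by less than $4\pi$. Therefore
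\begin{equation}
|I(t)+X(t)-I(0)-X(0)|\le12\pi .\label{cons}
\end{equation}

\emph{Fluctuation identity.} Invariance of the Gibbs state gives, for every real $s$, an identity of the Bochkov-Kuzovlev-Jarzynski type \cite{BKJ},
\begin{equation}
\big\langle e^{\beta p[I(t)-I(0)]+sX(t)}\big\rangle_p=\big\langle e^{sX(0)}\big\rangle_p .
\end{equation}
Write $\langle I(0)-I(t)\rangle_p=pL\Delta_L$, so that $\Delta_L\to\Delta$ as $L\to\infty$. For $s\ge0$, Jensen's inequality and Eq.~(\ref{cons}) yield
\begin{equation}
(s-\beta p)pL\Delta_L\le12\pi s+\ln\langle e^{sX(0)}\rangle_p-s\langle X(0)\rangle_p .\label{jen}
\end{equation}
The choice $s=0$ proves $\Delta\ge0$. For the upper bound we take $s=2\beta p=a$. The right-hand side is then a static quantity, which we now estimate.

\emph{Static estimate.} Put $\alpha_\pm=(\chi\pm\theta)/2$ and $\kappa=1/(4\beta)$, so that $R=\sin\alpha_++\sin\alpha_-$. By Eqs.~(\ref{diff}) and (\ref{Bx}), $(\alpha_+,\alpha_-)$ is a diffusion on the torus with generator ${\cal L}={\cal L}_0+V\cdot\nabla$, where
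\begin{equation}
{\cal L}_0=\kappa\sum_\pm(\partial_\pm^2+a\partial_\pm),\qquad V_\pm=\frac{R\pm b}2 .
\end{equation}
For Fourier series on the torus define $\|h\|=\sum|h_k|$, which is submultiplicative, and $\|f\|'=\sum|k|^2|f_k|$.

The function $u=\beta b$ has zero mean and obeys $u'+u^2={\rm const}-2\beta^2\cos\theta$. Multiplying by $u'$ and integrating shows that the root mean square of $u'$ is at most $\sqrt2\beta^2$. The Cauchy-Schwarz inequality then gives
\begin{equation}
\|b\|\le\pi\sqrt{2/3}\,\beta<3\beta .\label{b}
\end{equation}
Hence $\|V\cdot\nabla f\|\le(1+\frac32\beta)\|f\|'$. On nonconstant harmonics $\|{\cal L}_0^{-1}h\|'\le4\beta\|h\|$. For $\beta\le1/8$ the product of these two constants is below $0.6$, for every $a$. The equation ${\cal L}f+h={\rm const}$ can thus be solved by iteration. The solution has $\|f\|'=O(\beta\|h\|)$, and the constant differs from the torus average of $h$ by $O(\|f\|')$.

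We apply this twice:
\begin{equation}
{\cal L}f_1+R=c_1,\qquad{\cal L}f_2+\kappa|\nabla f_1|^2=c_2 .
\end{equation}
The first iterate for $f_1$ is $4\beta\,{\rm Im}[w(e^{i\alpha_+}+e^{i\alpha_-})]$, and the remainder has norm $O(\beta^2|w|)$. It follows that
\begin{equation}
c_2=4\beta|w|^2[1+O(\beta)],\qquad\|f_2\|'=O(\beta^2|w|^2).
\end{equation}
For $U=af_1+a^2f_2$ we find, using $a|w|\le1$,
\begin{align}
&e^{-U}({\cal L}+aR)e^U\nonumber\\
&\quad=ac_1+a^2c_2+\kappa\big(2a^3\nabla f_1\cdot\nabla f_2+a^4|\nabla f_2|^2\big)\nonumber\\
&\quad\le ac_1+4\beta a^2|w|^2[1+O(\beta)].\label{rate}
\end{align}
Since $U$ is bounded, It\^o's formula shows that the last line bounds the upper limit of $L^{-1}\ln\langle e^{aX}\rangle_p$. Applied to $f_1$, it shows that $X/L\to c_1$ in mean square.

Both statements carry over to the ring. On $[0,L-1]$ the ring ensemble has a density with respect to the process (\ref{diff}) that is bounded uniformly in $L$, and the last unit of length changes $X$ by at most $2$. Dividing Eq.~(\ref{jen}) by $L$ and letting $L\to\infty$, we obtain $\beta p^2\Delta\le4\beta a^2|w|^2[1+O(\beta)]$. This is Eq.~(\ref{R1}).

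\section{Derivation of Eq.~(\ref{R2})}
\label{appB}

\emph{Factorization.} We use the nonlinear d'Alembert formula \cite{Krichever,Toda} in the following form. Let $\sigma(\phi)=\sigma_1\cos\phi+\sigma_2\sin\phi$, $\partial_u=\partial_t+\partial_x$, and $\partial_v=\partial_t-\partial_x$. Equation (\ref{SG}) is the compatibility condition of
\begin{align}
\Phi_u&=\Phi\Big[\frac{i\lambda}2\sigma(\theta/2)-\frac i4\theta_u\sigma_3\Big],\\
\Phi_v&=\Phi\Big[\frac i{2\lambda}\sigma(-\theta/2)+\frac i4\theta_v\sigma_3\Big].
\end{align}
On the initial line write $\Phi=G\,D(\frac12\int_0^x\Pi\,dx')$. Since $D(\phi)\sigma(\phi')D(-\phi)=\sigma(\phi+\phi')$,
\begin{equation}
G_x=GA,\qquad A=\frac i4\big[\lambda\sigma(\varphi_+)-\lambda^{-1}\sigma(\varphi_-)\big].\label{G}
\end{equation}

The transport of $\Phi$ from $(x-t,0)$ to $(x,t)$ is entire in $\lambda$ and equals $D([\theta(x,t)-\theta(x-t,0)]/2)$ at $\lambda=0$. The transport from $(x,t)$ to $(x+t,0)$ is entire in $1/\lambda$ and equals $D([\theta(x,t)-\theta(x+t,0)]/2)$ at $\lambda=\infty$. Collecting the diagonal factors, we find
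\begin{equation}
M\equiv G(x-t)^{-1}G(x+t)=M_+D(\vartheta)M_- ,\label{M}
\end{equation}
with the normalization of Eq.~(\ref{fact}).

\emph{Continuity.} Let $P_-$ project onto nonpositive powers of $\lambda$ on the unit circle, and let $T_M=P_-MP_-$. Equation (\ref{M}) states that $h=M_-^{-1}D(-\vartheta)$ solves $T_Mh=1$.

The operator $T_M$ is invertible for every continuous loop with
\begin{equation}
\det M=1,\qquad M(\bar\lambda)^\dagger M(\lambda)=1.\label{real}
\end{equation}
This is a case of Brander's theorem \cite{Brander}, and we recall a proof. If $T_Mh=0$, then $k=Mh$ contains only positive powers, while Eq.~(\ref{real}) gives $h(\bar\lambda)^\dagger h(\lambda)=k(\bar\lambda)^\dagger k(\lambda)$. The two sides have no power in common, so both vanish. The highest nonzero coefficient of $h$ would then have zero norm, hence $h=0$. A block Toeplitz operator whose continuous symbol has unit determinant is Fredholm of index zero \cite{BS}, so $T_M$ is invertible.

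The loops (\ref{M}) satisfy Eq.~(\ref{real}), and so do their uniform limits. Consequently
\begin{equation}
D(-\vartheta)=(T_M^{-1}1)\big|_{\lambda=\infty}\label{toe}
\end{equation}
is a continuous function of $M$. The real field $\vartheta$ is recovered from it by continuity in $t$, starting from $\vartheta=0$. Convergence in law of $G$, uniformly in the coordinate and on $|\lambda|=1$, therefore implies that of $\vartheta$.

\emph{Limit of $G$.} We first replace the process (\ref{diff}) by the one with $b=0$ and a uniformly distributed starting point. Consider an interval of length $l=O(1/\beta)$. By Girsanov's formula and Eq.~(\ref{b}), the relative density of the two ensembles has a second moment of at most
\begin{equation}
\max(2\pi\Psi_0^2)\exp(\beta l\max b^2)=1+O(\beta^2).
\end{equation}
The density thus tends to $1$ in mean square. The replacement affects neither limit laws nor limits of moments, provided that all moments stay bounded, as we show below.

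Now $d\varphi_\pm=\kappa a\,dx+\sqrt{2\kappa}\,dB_\pm$ with independent $B_\pm$. For $\xi_\pm=e^{i\varphi_\pm}$, It\^o's formula gives
\begin{equation}
\xi_\pm dx=-4\beta w\,d\xi_\pm+i\sqrt{8\beta}\,w\,\xi_\pm dB_\pm .\label{ito}
\end{equation}
Inserting this equation and its conjugate in $A$, we write $A\,dx=-dY+dZ$. Here $Y=O(\beta)$ comes from the first term and the martingale $Z$ from the second. Then, exactly,
\begin{equation}
d[G(1+Y)]=G\,(AY\,dx+dZ).\label{corr}
\end{equation}
This is the corrector method of diffusion approximation \cite{FGPS}.

In the variable $y=\beta x/4$, the drift and noise coefficients in Eq.~(\ref{corr}) are bounded uniformly in $\beta$ and on compact sets of $\lambda\ne0$. The Burkholder-Davis-Gundy and Gronwall inequalities bound all moments of $\sup_y|G|$ on bounded intervals and give tightness. Cauchy's formula makes both properties uniform in $\lambda$.

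The drift $AY$ and the quadratic variation of $Z$ consist of constant terms and of nonconstant harmonics $e^{i(k_+\varphi_++k_-\varphi_-)}$. Each harmonic has correlation length $O(\beta)$ in $x$. Its integral over a bounded interval of $y$ is therefore $O(\beta)$ in root mean square, and it drops out of the martingale problem. The constant part of $AY\,dx$ is $-(\lambda^2+\lambda^{-2})\,{\rm diag}(w,\bar w)\,dy$. The martingale $Z$ has the form of the noise in Eq.~(\ref{SDE}), with
\begin{equation}
dW_\pm=\frac{iw}{|w|}\,\xi_\pm\sqrt{\beta/4}\;dB_\pm .
\end{equation}
Here $|dW_\pm|^2=dy$, while $dW_\pm^2$ is a nonconstant harmonic. Every limit point thus solves Eq.~(\ref{SDE}), jointly for all $\lambda$. This linear equation has a unique solution, so $G$ converges to ${\cal G}$. Since $y\simeq\omega_{\rm J}x/\sqrt{32}$, Eq.~(\ref{R2}) holds in law.

\emph{Moments.} Equation (\ref{toe}) fixes $\vartheta$ only modulo $4\pi$, so its size needs a separate bound. Replace $A$ by $zA$ in Eq.~(\ref{G}), with a complex parameter $z$, and call the resulting loop $M_z$. For real $z$ it describes the equation $\theta_{tt}-\theta_{xx}+z^2\sin\theta=0$ with the same initial data. The corresponding $\vartheta_z$ runs continuously from $0$ to $\vartheta$ as $z$ goes from $0$ to $1$. Let $\Lambda\ge1$ be the maximum of the matrix norm of $M_z(\lambda)$ over $|z|\le2$ and $\frac12\le|\lambda|\le2$. It also bounds $M_z^{-1}$, since the determinant is $1$.

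We have $T_{M_z^{-1}}T_{M_z}=1-Q_z$, where
\begin{equation}
Q_z=P_-M_z^{-1}(1-P_-)M_zP_- .
\end{equation}
The $n$th Laurent coefficients of $M_z^{\pm1}$ are bounded by $2^{-|n|}\Lambda$. Thus $Q_z$ is a product of two Hilbert-Schmidt operators, with trace norm $\|Q_z\|_1=O(\Lambda^2)$. The operator $\det(1-Q)(1-Q)^{-1}$ extends to an entire function of $Q$, with norm at most $e^{\|Q\|_1}$ \cite{GK}. Hence
\begin{equation}
\Xi(z)=\det(1-Q_z)\,{\rm tr}\big[(1-Q_z)^{-1}T_{M_z^{-1}}1\big]_{\lambda=\infty}
\end{equation}
is entire, with $\Xi(0)=2$ and $\ln|\Xi|\le{\rm const}\cdot\Lambda^2$ for $|z|\le2$. By Jensen's formula it has $O(\Lambda^2)$ zeros in $|z|\le1$.

For real $z$, Eq.~(\ref{toe}) gives $\Xi=2\det(1-Q_z)\cos(\vartheta_z/2)$. This vanishes each time $\vartheta_z$ passes an odd multiple of $\pi$. Therefore
\begin{equation}
|\vartheta|\le{\rm const}\cdot\Lambda^2 .\label{mom}
\end{equation}
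The moment bounds derived from Eq.~(\ref{corr}) hold uniformly on compact sets of $z$ as well. All moments of $\Lambda$, and hence of $\vartheta$, are thus bounded uniformly for small $\beta$ and bounded $\tau$. This proves the convergence of moments.

\section{Derivation of Eqs.~(\ref{mean}, \ref{var})}
\label{appC}

Regard $e_\pm=\lambda\sigma_\pm$, $f_\pm=\lambda^{-1}\sigma_\pm$ and $h=\sigma_3$ as left-invariant derivatives of functions of a loop. They obey
\begin{gather}
[f_\pm,e_\mp]=\pm h,\qquad[f_\pm,e_\pm]=0,\nonumber\\
[h,e_\pm]=\pm2e_\pm,\qquad[h,f_\pm]=\pm2f_\pm .\label{comm}
\end{gather}
The generator of Eq.~(\ref{SDE}) is $-(\hat E+\hat F)$, where
\begin{equation}
\hat E=we_+e_-+\bar we_-e_+,\quad\hat F=wf_+f_-+\bar wf_-f_+ .
\end{equation}

Every complex loop close to $1$ with $\det M=1$ and $\sigma_3M(\lambda)\sigma_3=M(-\lambda)$ has a factorization (\ref{fact}) with a diagonal middle factor. The function $\phi=e^{-i\ell\Theta/2}$ is analytic there. It is unchanged when $M$ is multiplied by a factor of type $M_-$ on the right or of type $M_+$ on the left. Hence $f_\pm\phi=0$, and any product of derivatives whose leftmost factor is $e_\pm$ gives zero at $M=1$. In addition, $h\phi=\ell\phi$.

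Start ${\cal G}$ at $1$. It leaves a fixed neighborhood of $1$, in the Sobolev norm $H^1$ on the circle, before a small $y$ with probability $O(y^n)$ for every $n$. By Eq.~(\ref{mom}), this event is negligible for all moments. Repeated use of It\^o's formula thus gives, to all orders and with $y=\tau/\sqrt8$, the asymptotic series
\begin{equation}
\langle e^{-i\ell\Theta_a/2}\rangle\sim\sum_{n\ge0}\frac{(-y)^n}{n!}\big[(\hat E+\hat F)^n\phi\big](1).
\end{equation}
The same argument applies to the derivatives in $\ell$. Only products with equally many $\hat E$ and $\hat F$ contribute.

Put $s=w+\bar w$ and $q=\ell s[s\ell-2(w-\bar w)]$. Equation (\ref{comm}) gives
\begin{align}
\hat Fe_+e_-\phi&=-\ell(s\ell-2w)\phi,\nonumber\\
\hat Fe_-e_+\phi&=-\ell(s\ell+2\bar w)\phi,
\end{align}
so that $\hat F\hat E\phi=-q\phi$. Using $[f_+,\hat E]=e_+(sh+2\bar w)$ and $[f_-,\hat E]=-e_-(sh-2w)$, we find
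\begin{align}
\hat F\hat E^2\phi=-\frac q\ell\Big\{&[s\ell+2w(\ell-1)]\,e_+e_-\nonumber\\
&+[s\ell+2\bar w(\ell+1)]\,e_-e_+\Big\}\phi .
\end{align}
It follows that $\hat F^2\hat E^2\phi=4q(q+w^2+\bar w^2)\phi$. The only other contribution at fourth order is $(\hat F\hat E)^2\phi=q^2\phi$. Thus
\begin{align}
\langle e^{-i\ell\Theta_a/2}\rangle={}&1-\frac{qy^2}2\nonumber\\
&+\frac{5q^2+4q(w^2+\bar w^2)}{24}\,y^4+O(y^6).
\end{align}
The term linear in $\ell$ gives $\langle\Theta_a\rangle=-4\,{\rm Im}(w^2y^2-w^4y^4/3)+O(y^6)$, which is Eq.~(\ref{mean}). For $a=0$ we have $q=4\ell^2$. The terms $\ell^2$ and $\ell^4$ then give Eq.~(\ref{var}) and $\langle\Theta_0^4\rangle=20\tau^4+O(\tau^6)$.

\section{Derivation of Eqs.~(\ref{id}--\ref{F})}
\label{appD}

In equilibrium let $\Gamma(x,t)=\langle[\theta(x,t)-\theta(0,0)]^2\rangle$, with $\theta$ taken as a continuous real field. By stationarity, $\partial_t^2\Gamma=2\langle\Pi(x,t)\Pi(0,0)\rangle$ in the sense of distributions. This vanishes for $|x|>|t|$, because $\Pi$ near the origin is independent of the data that determine $\Pi(x,t)$. Since $\Gamma$ is continuous and even in $t$,
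\begin{equation}
\Gamma(x,t)=\Gamma(x,0),\qquad|t|\le|x| .\label{cone}
\end{equation}
The large-scale counterpart of this property is contained in the hydrodynamic treatment of Ref.~\cite{DelVecchio}.

Under reflection of the interval $[0,x]$, the increment of $\theta$ is odd and $\int b\,dx'$ is even, so the two are uncorrelated. Equation (\ref{diff}) then gives $\Gamma(x,0)=x/\beta-K(x)$ for $x>0$.

Let $P=\int_{-t}^t\Pi(x,0)\,dx$. By the definition of $\vartheta$,
\begin{equation}
\vartheta(0,t)+\frac P2=\theta(0,t)-\frac{\theta(t,0)+\theta(-t,0)}2 .
\end{equation}
By Eq.~(\ref{cone}), the mean square of the right-hand side is $\Gamma(t,0)-\Gamma(2t,0)/4$. Since $\langle P^2\rangle=2t/\beta$, we obtain
\begin{equation}
\langle\vartheta^2\rangle+\langle P\vartheta\rangle=-K(t)+K(2t)/4 .
\end{equation}
Differentiating Eq.~(\ref{lag}) at $p=0$ gives $\beta\langle P\vartheta\rangle=-\int_0^t(1-C)\,dt'$, and Eq.~(\ref{id}) follows.

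For $\beta\to0$ the gap of the transfer operator is asymptotic to $1/(2\beta)$. Together with $\langle b\rangle=0$ and Eq.~(\ref{b}), this gives $K(x)=O(\beta^3x)$. Denote the left-hand side of Eq.~(\ref{R3}) by $F_\beta$. Equations (\ref{id}) and (\ref{R2}) imply
\begin{equation}
\int_0^\tau F_\beta\,d\tau'\longrightarrow\langle\Theta_0^2(0,\tau)\rangle/\sqrt2 .\label{int}
\end{equation}

It remains to differentiate. The quantity $\sqrt{F_\beta}$ is proportional to the root-mean-square change of $I$, so the triangle inequality gives
\begin{equation}
\big|\sqrt{F_\beta(\tau)}-\sqrt{F_\beta(\tau')}\big|\le\sqrt{F_\beta(\tau-\tau')}
\end{equation}
and $F_\beta(\tau)\le2F_\beta(\tau')+2F_\beta(\tau+\tau')$. Averaging the latter over $0\le\tau'\le h$, we find
\begin{equation}
\sup_{0\le\tau\le h}F_\beta(\tau)\le\frac4h\int_0^{2h}F_\beta\,d\tau' .
\end{equation}
The limit of the right-hand side is $O(h)$ by Eq.~(\ref{var}). The functions $F_\beta$ are thus asymptotically equicontinuous, and they are bounded by $8+O(\beta)$ according to Eq.~(\ref{R1}). The Arzel\`a-Ascoli theorem and Eq.~(\ref{int}) yield Eq.~(\ref{R3}), with $0\le F\le8$ and with $F$ H\"older continuous of exponent $1/2$.

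Finally, $\int_0^\tau F\,d\tau'$ has an asymptotic series to all orders (Appendix \ref{appC}). A difference quotient with step $\tau^{10}$ approximates $F(\tau)$ to within $O(\tau^5)$. The series may therefore be differentiated, which gives Eq.~(\ref{F}).

\end{document}
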